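\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}{Conjecture}

\title{A Short Proof of the Star-Based Separator Theorem\\ for Induced-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filtser, Karol, Le, and Lehner recently showed that an $n$-vertex graph excluding an $h$-vertex induced minor has a balanced separator made of $O(h\sqrt{n\log n})$ stars. We give a self-contained proof of about one page. An extremal argument shows that deleting the neighborhoods of a few short paths leaves no small-radius ball with more than half of the vertices, and standard ball carving does the rest. Repeating the first step at doubling radii improves the bound to $O(h\sqrt{n\log h})$, which confirms the conjectured bound $O_h(\sqrt n)$.
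\end{abstract}

\paragraph{AI Disclosure.} This paper was written by an AI system. It has not been refereed or machine-checked.

\section{Introduction}\label{sec:intro}

Small separators are among the most useful consequences of excluding a minor. Call a vertex set of an $n$-vertex graph a \emph{balanced separator} if deleting it leaves no component with more than $2n/3$ vertices. The basic result is the following extension of the planar separator theorem~\cite{LT79}.

\begin{theorem}[Alon--Seymour--Thomas~\cite{AST90}]
An $n$-vertex graph with no $K_h$ minor has a balanced separator with $O(h^{3/2}\sqrt n)$ vertices.
\end{theorem}

Plotkin, Rao, and Smith~\cite{PRS94} proved the alternative bound $O(h\sqrt{n\log n})$, and Le~\cite{Le26} lowered it to $O(h\sqrt{n\log h})$. The optimal bound $O(h\sqrt n)$ is due to Conroy, Le, and Spalding-Jamieson~\cite{CLS26} and, independently, Lin~\cite{Lin26}.

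\paragraph{Induced minors.}
The \emph{induced minors} of $G$ are the graphs that arise from $G$ by deleting vertices and contracting edges. If $H$ is not among them, then $G$ is \emph{$H$-induced-minor-free}. Such graphs may contain huge cliques, so one measures their separators in stars rather than in vertices. A \emph{star} is a subgraph, not necessarily induced, isomorphic to $K_{1,t}$ for some $t\ge0$. Following de Berg, Jansen, and Lamme~\cite{BJL26}, a \emph{balanced star-based separator} of \emph{size} $k$ is a family of $k$ stars whose vertices together form a balanced separator.

\begin{conjecture}[\cite{BLPP26,BJL26}; see {\cite[Conjecture 2]{FKLL26}}]\label{conj}
If $H$ has $h$ vertices, then $n$-vertex $H$-induced-minor-free graphs have balanced star-based separators of size $O_h(\sqrt n)$.
\end{conjecture}

Square grids show that $\sqrt n$ cannot be improved. The vertex separators of~\cite{KL24,DRSW26} give the bound $O_h(n^{2/3})$, as explained in~\cite{FKLL26}. The main theorem of that paper comes much closer to the conjecture.

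\begin{theorem}[Filtser--Karol--Le--Lehner~\cite{FKLL26}]\label{thm:FKLL}
If $H$ has $h$ vertices, then $n$-vertex $H$-induced-minor-free graphs have balanced star-based separators of size $O(h\sqrt{n\log n})$.
\end{theorem}

Their proof maintains a partial model of $\dot K_t$, the $1$-subdivision of $K_t$. The model is built from two kinds of routers and three kinds of connectors. It obeys six invariants, which a cleaning procedure restores after every step.

\subsection{Our results}

We give a short proof of Theorem~\ref{thm:FKLL} that needs none of this bookkeeping. Logarithms are binary. We assume $n,h\ge2$ throughout, and measure $H$ by
\[
s:=\sum_{u\in V(H)}(\deg_H(u)+1)=|V(H)|+2|E(H)|\le h^2 .
\]

\begin{theorem}\label{thm:main}
Every $n$-vertex $H$-induced-minor-free graph has a balanced star-based separator of size at most $6\sqrt{sn\log n}\le 6h\sqrt{n\log n}$.
\end{theorem}

For $H=\dot K_t$ we have $s\le3t^2$, so this also covers the bound $O(t\sqrt{n\log n})$ that~\cite{FKLL26} proves for $\dot K_t$-induced-minor-free graphs. With one further lemma, which is not needed for Theorem~\ref{thm:main}, the same method settles Conjecture~\ref{conj}.

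\begin{theorem}\label{thm:nolog}
Every $n$-vertex $H$-induced-minor-free graph has a balanced star-based separator of size at most $36\sqrt{sn\log s}=O(h\sqrt{n\log h})$.
\end{theorem}

In both theorems the remaining components have at most $n/2$ vertices, vertex weights are allowed, and the separator can be found in polynomial time.

\paragraph{Relation to earlier work.}
Adding branch sets to a partial model and discarding those that are no longer needed is the scheme of Andreae~\cite{And86}, of~\cite{AST90}, and of~\cite{PRS94}. Attaching a new branch set through vertices that see only one old branch set is an idea of~\cite{FKLL26} (their invariants 5 and 6). Ball carving goes back to Awerbuch~\cite{Awe85}, and Le~\cite{Le26} also combines partial models with low-diameter decompositions. A statement of the same shape as our Lemma~\ref{lm:heavy}, for $K_{t,t}$-induced-minor-free graphs of bounded clique number, appears in~\cite{CCK26}. Our contribution is the pair of simplifications described next, together with the doubling argument of Section~\ref{sec:nolog}.

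\section{Proof Overview}\label{sec:overview}

The first simplification is to build a model of $H$ itself, with a single type of branch set. Suppose that each existing branch set has a \emph{private} neighbor, adjacent to no other branch set, and that we can reach all of these neighbors. By choosing which of them to visit, we can make a new branch set adjacent to exactly the old ones we want. So no connectors are needed.

The second simplification is the measure of progress. The proofs in~\cite{PRS94,FKLL26} shrink the largest component, and they must keep cutting it to control its diameter. We instead count \emph{hubs}, the vertices whose ball of radius $r$ contains more than half of the graph. Any two such balls meet, so they all lie within distance $3r$ of any one hub $v$. A branch set with no private neighbor near $v$ can therefore be dropped without creating a hub. If no branch set can be dropped, we add a new one through $v$, and $v$ stops being a hub. Hence an extremal model leaves no hubs.

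All the cutting is then done once, at the end. Deleting $O(n\log n/r)$ more vertices leaves components of radius at most $r$, and these are small because there are no hubs.

\section{Star-Based Separators for Induced-Minor-Free Graphs}\label{sec:main}

\paragraph{Setting things up.}
Let $G$ be an $H$-induced-minor-free graph with at most $n$ vertices, carrying non-negative vertex weights of total at most $1$. These assumptions pass to induced subgraphs. A vertex set is \emph{heavy} if its weight exceeds $1/2$, so \emph{any two heavy sets intersect}. For Theorems~\ref{thm:main} and~\ref{thm:nolog}, every vertex has weight $1/n$.

We write $N[X]$ for the closed neighborhood of $X$ in $G$, and $B_F(v,r)$ for the ball of radius $r$ around $v$ in a graph $F$. An \emph{induced model} of a graph $J$ is a family $(T_u)_{u\in V(J)}$ of disjoint non-empty connected vertex sets of $G$, the \emph{branch sets}, such that distinct $T_u,T_{u'}$ are joined by an edge exactly when $uu'\in E(J)$. Contracting the branch sets and deleting all other vertices yields $J$. Thus $G$ contains no induced model of $H$.

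\subsection{Destroying heavy balls}

\begin{lemma}\label{lm:heavy}
For every integer $r\ge0$ there is a set $X\subseteq V(G)$, the union of at most $s$ paths of length at most $3r+1$, such that no ball of radius $r$ in $G-N[X]$ is heavy.
\end{lemma}

\begin{proof}
A \emph{partial model} is an induced model $(T_u)_{u\in U}$ of $H[U]$, for some possibly empty $U\subseteq V(H)$, in which each $T_u$ is the union of at most $\deg_H(u)+1$ paths of length at most $3r+1$. Its \emph{residual graph} is $G-N[\bigcup_{u\in U}T_u]$. A \emph{hub} of a subgraph $F$ of $G$ is a vertex $x$ for which $B_F(x,r)$ is heavy.

Choose a partial model whose residual graph $F$ has the fewest hubs and, subject to this, with $|U|$ minimum. If $F$ has no hub, take $X=\bigcup_{u\in U}T_u$. So suppose that $v$ is a hub of $F$, and let $C=B_F(v,3r)$. Call a vertex \emph{private to $u\in U$} if it lies in $N[T_u]$ but not in $N[T_{u'}]$ for any other $u'\in U$.

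\medskip\noindent
\textbf{Dropping a branch set.} We claim that every $u\in U$ has a private vertex $y_u$ with a neighbor in $C$. Suppose that $u$ has none. Drop $T_u$ from the model, and let $F'$ be the new residual graph. The vertices of $F'$ outside $F$ are exactly those private to $u$. None of them has a neighbor in $C$, so $B_{F'}(v,3r)=C$. If $x$ is a hub of $F'$, then the heavy sets $B_{F'}(x,r)$ and $B_F(v,r)$ intersect, and therefore
\[
B_{F'}(x,r)\subseteq B_{F'}(v,3r)=C\subseteq V(F).
\]
Hence $B_{F'}(x,r)=B_F(x,r)$, and $x$ is also a hub of $F$. So the smaller model has no more hubs than the chosen one, a contradiction.

\medskip\noindent
\textbf{Adding a branch set.} Since $y_u$ has a neighbor in $F$, it belongs to no branch set. Being private, it has a neighbor in $T_u$ and in no other branch set.

As $G$ has no induced model of $H$, there is a vertex $a\in V(H)\setminus U$. For each $u\in U$ adjacent to $a$ in $H$, take a path of length at most $3r$ in $F$ from $v$ to a neighbor of $y_u$, and append $y_u$. Let $T_a$ be the union of these paths and the one-vertex path $v$. Then $T_a$ is connected. Its vertices in $F$ neither belong to nor have a neighbor in an old branch set. So $T_a$ is disjoint from the old branch sets, and is adjacent to $T_u$ exactly when $au\in E(H)$. Adding $T_a$ therefore gives a partial model. Its residual graph is a subgraph of $F-v$ and so has fewer hubs than $F$, a contradiction.
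\end{proof}

\subsection{Ball carving}

The next lemma is standard~\cite{Awe85}; we include its proof.

\begin{lemma}\label{lm:carve}
Let $F$ be a graph with at most $n$ vertices, and let $\ell\ge1$. There is a set $I$ of at most $n/\ell$ vertices such that every component of $F-I$ has radius at most $\ell\log n$.
\end{lemma}

\begin{proof}
Pick a vertex $v$, write $B_i=B_F(v,i)$, and take the least $i\ge0$ with $|B_{i+1}|\le(1+1/\ell)|B_i|$. Then $n\ge|B_i|\ge(1+1/\ell)^i\ge2^{i/\ell}$, so $i\le\ell\log n$. Put the at most $|B_i|/\ell$ vertices of $B_{i+1}\setminus B_i$ into $I$, and repeat in $F-B_{i+1}$ until no vertex is left. The chosen balls $B_i$ are the components of $F-I$, and their sizes sum to at most $n$.
\end{proof}

\subsection{Bounding the size of the separator}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=\sqrt{n/(s\log n)}$. If $\ell<1$, then $n<\sqrt{sn\log n}$, and we take every vertex as a star. Otherwise let $r=\lfloor\ell\log n\rfloor\ge1$. Take $X$ from Lemma~\ref{lm:heavy}, and take $I$ from Lemma~\ref{lm:carve} applied to $F=G-N[X]$. Each component of $F-I$ lies in a ball of radius $r$ in $F$, so it is not heavy. Thus $N[X]\cup I$ is a balanced separator. It consists of one star centered at each vertex of $X$ and the single vertices of $I$, and
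\[
|X|+|I|\le s(3r+2)+\frac n\ell\le 5s\ell\log n+\frac n\ell=6\sqrt{sn\log n}.\qedhere
\]
\end{proof}

The proof also gives the weighted and algorithmic form of the theorem stated in~\cite{FKLL26}.

\begin{corollary}\label{cor:alg}
Given an $n$-vertex $H$-induced-minor-free graph with non-negative vertex weights and a parameter $\ell\ge1$, one can find in polynomial time at most $n/\ell$ vertices and at most $5s\ell\log n$ stars whose deletion leaves no component with more than half of the total weight.
\end{corollary}

\begin{proof}
Scale the weights and argue as above with the given $\ell$. To find $X$, start from the empty model and, while a hub exists, apply whichever of the two moves in Lemma~\ref{lm:heavy} is available. Dropping creates no hub and adding destroys at least one. So there are at most $n$ additions, and hence at most $n$ drops. Each move needs only breadth-first searches.
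\end{proof}

\section{Removing the Factor $\sqrt{\log n}$}\label{sec:nolog}

We now replace Lemma~\ref{lm:carve} by a cheaper way to separate a graph that has no heavy ball. Results of this type go back to Klein, Plotkin, and Rao~\cite{KPR93}, and in the induced setting to Lee~\cite{Lee17}; see also~\cite{KL24,DRSW26}. We derive the version we need from Lemma~\ref{lm:heavy}. The paths supplied by that lemma are covered by only $O(s)$ balls, and the region growing of Garg, Vazirani, and Yannakakis~\cite{GVY96} cuts these out with a loss of $\log s$ rather than $\log n$. We keep the setting of Section~\ref{sec:main}.

\begin{lemma}\label{lm:double}
Let $r\ge2$ be even, and suppose that no ball of radius $r$ in $G$ is heavy. Then there is a set $I$ of at most $20n\log(s)/r$ vertices such that no ball of radius $2r$ in $G-I$ is heavy.
\end{lemma}

\begin{proof}
Let $q=r/2$, $k=14s$, and $\varepsilon=\log(k+1)/q$. Since $k+1\le s^5$, it suffices to achieve $|I|\le2\varepsilon n$. If $\varepsilon>1$, take $I=V(G)$. Otherwise $(1+\varepsilon)^q\ge2^{\varepsilon q}=k+1$.

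Apply Lemma~\ref{lm:heavy} with radius $2r=4q$ to obtain $X$. Each of its paths has at most $12q+2\le14q$ vertices, so it splits into at most $14$ subpaths with at most $q$ vertices each. Choosing one vertex from each subpath gives a set $Y$ with $|Y|\le k$ and $N[X]\subseteq\bigcup_{y\in Y}B_G(y,q)$.

Start with $R=V(G)$ and $I=\varnothing$, and process the vertices $y\in Y$ in turn. For the current $y$ and $R$, put
\[
A_j=R\cap B_G(y,q+j),\qquad a_j=|A_j|+n/k\qquad(0\le j\le q).
\]
Since $a_q\le(k+1)n/k\le(1+\varepsilon)^qa_0$, some $j<q$ satisfies $a_{j+1}\le(1+\varepsilon)a_j$. Call $A_j$ the \emph{region} of $y$, add $A_{j+1}\setminus A_j$ to $I$, and remove $A_{j+1}$ from $R$. This adds at most $\varepsilon(|A_j|+n/k)$ vertices to $I$. There are at most $k$ regions and they are disjoint, so in the end $|I|\le2\varepsilon n$.

When a region is created, it has no neighbor in what remains of $R$. Hence each component of $G-I$ lies in a single region or in the final set $R$. A region lies in a ball of radius $2q=r$ in $G$, so it is not heavy. The final $R$ avoids every $B_G(y,q)$, and hence avoids $N[X]$. So $G[R]$ has no heavy ball of radius $2r$, by the choice of $X$.
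\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolog}]
Let $\lambda=\sqrt{n\log(s)/s}$. If $\lambda<1$, then $n<s$, and we take every vertex as a star. Otherwise fix an even integer $r\in[2\lambda,4\lambda]$, take $X$ from Lemma~\ref{lm:heavy}, and let $F_0=G-N[X]$.

Suppose that $F_i$ has no heavy ball of radius $2^ir$, as is the case for $i=0$. Lemma~\ref{lm:double} gives a set $I_i$ of at most $20n\log(s)/(2^ir)$ vertices such that $F_{i+1}=F_i-I_i$ has no heavy ball of radius $2^{i+1}r$. Stop once $2^ir\ge n$. Every component of $F_i$ is then a ball of radius $2^ir$, so none is heavy. Thus the stars centered at $X$ and the single vertices of the sets $I_i$ form a balanced star-based separator, of size at most
\[
s(3r+2)+\frac{40n\log s}{r}\le16s\lambda+\frac{20n\log s}{\lambda}=36\sqrt{sn\log s}.\qedhere
\]
\end{proof}

This construction runs in polynomial time too, since it uses Lemma~\ref{lm:heavy} only $O(\log n)$ times.

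\section{Applications}\label{sec:applications}

The reductions in~\cite[Section 4]{FKLL26} apply the separator theorem recursively and add up the separator sizes along a branch of the recursion. They can be run unchanged with Theorem~\ref{thm:nolog}, and the sum becomes $O(h\sqrt{n\log h})$. In particular, a connected $n$-vertex $H$-induced-minor-free graph has lazy cop number $O(h\sqrt{n\log h})$, and it embeds with additive stretch $2$ into a weighted graph of treewidth $O(h\sqrt{n\log h})$.

We do not know whether the factor $\sqrt{\log h}$ in Theorem~\ref{thm:nolog} can be removed, as it can for minor-free graphs~\cite{CLS26,Lin26}.

\end{document}
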